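# THE EXACT COST OF CORRELATION FOR THE MEDIAN PROBABILITY MODEL

Claude

*Autonomous unpublished manuscript*

The median probability model is known to be the best single model for prediction when the covariates are orthogonal or the models are nested. We determine how far from best it can be for an arbitrary design. Let $\rho$ be the largest canonical correlation between two complementary sets of covariates. Under $g$-priors, with future covariates resembling past ones, the posterior expected prediction loss of the median probability model is at most $(1+\rho)/(1-\rho)$ times that of the best model, and at most $2/(1-\rho)$ times that of model averaging. Both constants are exact for every design. For classes with graphical model structure, the median probability model is optimal for all data and all model probabilities if and only if the projections onto the models commute.

## 1. Introduction

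Suppose that the data follow the normal linear model
$$y=X\beta+\varepsilon,\qquad \varepsilon\sim\mathcal N_n(0,\sigma^2I),\tag{1}$$
where $X$ is $n\times k$ of rank $k\ge2$. A submodel $M_{\mathbf l}$ is indexed by $\mathbf l\in\{0,1\}^k$, which we identify with the set of variables having $l_i=1$. Thus $\mathbf 0$ is the null model and $\mathbf 1$ the full model. Let $p_{\mathbf l}$ be the posterior probability of $M_{\mathbf l}$. Let $\tilde\beta_{\mathbf l}\in\mathbb R^k$ be the posterior mean of $\beta$ under $M_{\mathbf l}$, and let $\bar\beta=\sum_{\mathbf l}p_{\mathbf l}\tilde\beta_{\mathbf l}$ be the model average.

Future responses $y^*=x^*\beta+\varepsilon^*$ are to be predicted at random covariates $x^*$, drawn independently of everything else, with $Q=E[(x^*)'x^*]$ positive definite. A coefficient vector $\gamma$ has posterior expected loss
$$\mathcal E(\gamma)=E[(x^*\gamma-y^*)^2\mid y],\tag{2}$$
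which we assume finite. This is minimized by $\bar\beta$. If one model must be chosen, the aim is to make $\mathcal E(\tilde\beta_{\mathbf l})$ small.

**Definition 1** [Barbieri and Berger (2004)]. Let $p_i=\sum_{\mathbf l:\,l_i=1}p_{\mathbf l}$. The *median probability model* has index $\mathbf l^*=\{i:p_i\ge1/2\}$.

Barbieri and Berger (2004) proved that $\mathbf l^*$ is the best choice when $Q$ is diagonal and each $\tilde\beta_{\mathbf l}$ is obtained by zeroing coordinates of $\tilde\beta_{\mathbf 1}$. They reached the same conclusion for nested models under $g$-priors, and showed that it can fail otherwise. Barbieri, Berger, George and Ročková (2021) extended the optimality theory to further priors, including continuous spike-and-slab priors. They also studied duplicated and equicorrelated covariates, and gave a case analysis and a numerical study for two correlated covariates. We know of no earlier guarantee that covers a general design. It turns out that a single number governs the general case.

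**Definition 2.** The *maximal split correlation* of $Q$ is
$$\rho(Q)=\max\frac{u'Qv}{\sqrt{u'Qu}\sqrt{v'Qv}},\tag{3}$$
the maximum being over nonzero $u,v\in\mathbb R^k$ with disjoint supports. We write $K(Q)=(1+\rho(Q))/(1-\rho(Q))$, and omit the argument when it is clear.

Thus $\rho$ is the largest canonical correlation between a set of covariates and its complement. It lies in $[0,1)$ and vanishes exactly when $Q$ is diagonal. We impose one condition on the posterior means, which holds in all the optimality results of Barbieri and Berger (2004), and prove that
$$\mathcal E(\tilde\beta_{\mathbf l^*})\le\frac{1+\rho}{1-\rho}\,\min_{\mathbf l}\mathcal E(\tilde\beta_{\mathbf l}),\qquad \mathcal E(\tilde\beta_{\mathbf l^*})\le\frac{2}{1-\rho}\,\mathcal E(\bar\beta).\tag{4}$$
Nothing is assumed about the model probabilities, and $k$ does not appear. At $\rho=0$ the first inequality gives their Theorem 1. Both constants are best possible for each individual design, even with a fixed $g$-prior and independent prior inclusion of the variables.

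Section 2 sets out the notation and the conditions on the posterior means. Section 3 proves (4) and its exactness. Section 4 treats classes with graphical model structure and gives a necessary and sufficient condition for optimality. Section 5 shows that no nonrandomized rule based only on the posterior model probabilities has a better guarantee in terms of $\rho$. Section 6 discusses the limits of the results.

## 2. Preliminaries

### 2.1. Predictive expected loss

Give $\mathbb R^k$ the inner product $\langle u,v\rangle=u'Qv$. All norms, operator norms, orthogonal projections and adjoints $A^\dagger=Q^{-1}A'Q$ refer to this inner product. For a model $\mathbf a$, put
$$L(\mathbf a)=\sum_{\mathbf l}p_{\mathbf l}\|\tilde\beta_{\mathbf a}-\tilde\beta_{\mathbf l}\|^2,\qquad R(\mathbf a)=\|\tilde\beta_{\mathbf a}-\bar\beta\|^2,\qquad W=\sum_{\mathbf l}p_{\mathbf l}R(\mathbf l).$$
The criterion $R$ is that of Barbieri and Berger (2004). The following is their Lemma 1 with the constant made explicit.

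**Lemma 1.** *Let $C=E[\sigma^2\mid y]+\sum_{\mathbf l}p_{\mathbf l}\operatorname{tr}\{Q\operatorname{Cov}(\beta\mid y,M_{\mathbf l})\}$. Then*
$$\mathcal E(\tilde\beta_{\mathbf a})=C+L(\mathbf a),\qquad \mathcal E(\bar\beta)=C+W,\qquad L(\mathbf a)=R(\mathbf a)+W.$$

**Proof.** We have $\mathcal E(\gamma)=E[\sigma^2+\|\gamma-\beta\|^2\mid y]$. Conditioning on the model gives
$$\mathcal E(\gamma)=C+\sum_{\mathbf l}p_{\mathbf l}\|\gamma-\tilde\beta_{\mathbf l}\|^2=C+W+\|\gamma-\bar\beta\|^2.\qquad\square$$

The constant $C$ is the loss that would remain if the true model were revealed, so $L$ is the loss due to not knowing the model. We shall bound ratios of $L$. Since $C\ge0$, this is stronger than bounding ratios of $\mathcal E$.

### 2.2. Posterior means

Let $\mathcal V_{\mathbf l}$ be the space of vectors supported on $\mathbf l$, and $P_{\mathbf l}$ the orthogonal projection onto it. Let $D(w)$ be the diagonal matrix with diagonal $w$. We consider two conditions, of which the first is the main one. In each, $\mu$ and $\theta$ may depend on the data but not on the model.

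**Condition 1.** $\tilde\beta_{\mathbf l}=\mu+P_{\mathbf l}\theta$.

**Condition 2.** $\tilde\beta_{\mathbf l}=\mu+D(\mathbf l)\theta$.

They arise in the following situations.

*Case 1. General design and $Q\propto X'X$.* If $\hat\beta$ is the least squares estimate in the full model, then $P_{\mathbf l}\hat\beta$ is the least squares estimate in $M_{\mathbf l}$. The $g$-priors $\mathcal N(0,g\sigma^2(X_{\mathbf l}'X_{\mathbf l})^{-1})$ of Zellner (1986) therefore give Condition 1 with $\mu=0$ and $\theta=b\hat\beta$, where $b=g/(1+g)$. Flat priors give $b=1$. A set $\mathbf c$ of variables common to all models may be given a flat prior, as in Section 4 of Barbieri and Berger (2004). Condition 1 then holds with $\mu=(1-b)P_{\mathbf c}\hat\beta$.

*Case 2. Orthogonal design.* With flat or independent conjugate normal priors, the $i$th coordinate of $\tilde\beta_{\mathbf l}$ depends on $\mathbf l$ only through $l_i$. This is Condition 2. Condition (17) of Barbieri and Berger (2004) is the case $\mu=0$, and nonzero $\mu$ accommodates conjugate continuous spike-and-slab priors. If $Q$ is diagonal, then $P_{\mathbf l}=D(\mathbf l)$ and the two conditions coincide.

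Write $u^\circ=Qu$, so that $\|u\|^2=\sum_iu_iu_i^\circ$. The vector $P_{\mathbf l}\theta$ vanishes off $\mathbf l$, and $(P_{\mathbf l}\theta)^\circ$ agrees with $\theta^\circ$ on $\mathbf l$. Under Condition 1, therefore, $u=\tilde\beta_{\mathbf l}-\tilde\beta_{\mathbf m}$ satisfies
$$u_i=0\ \text{ if }\ l_i=m_i=0,\qquad u_i^\circ=0\ \text{ if }\ l_i=m_i=1.\tag{5}$$
For $\theta\neq0$, Condition 1 and the Pythagorean theorem also give
$$L(\mathbf 0)=F\|\theta\|^2,\qquad L(\mathbf 1)=(1-F)\|\theta\|^2,\qquad F=\sum_{\mathbf l}p_{\mathbf l}\frac{\|P_{\mathbf l}\theta\|^2}{\|\theta\|^2}.\tag{6}$$

### 2.3. The maximal split correlation

Fix complementary models $\mathbf s,\mathbf s^c$ and unit vectors $\xi\in\mathcal V_{\mathbf s}$, $\eta\in\mathcal V_{\mathbf s^c}$ with $\langle\xi,\eta\rangle=\rho$. Maximality gives $\|P_{\mathbf s}\eta\|\le\rho$, while $\langle P_{\mathbf s}\eta,\xi\rangle=\rho$. Hence, and by symmetry,
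$$P_{\mathbf s}\eta=\rho\xi,\qquad P_{\mathbf s^c}\xi=\rho\eta.\tag{7}$$
The vectors $\xi\pm\eta$ have equal Euclidean length, so
$$K=\|\xi+\eta\|^2/\|\xi-\eta\|^2\le\operatorname{cond}(Q),\tag{8}$$
where cond denotes the ratio of the extreme eigenvalues. This is a form of Wielandt's inequality [see Lin and Sinnamon (2012)]. Since $K$ does not depend on the units of the covariates, $Q$ may be rescaled before (8) is applied.

The next lemma belongs to the classical geometry of two subspaces [cf. Halmos (1969)]. It will be used together with the identity
$$\langle(D(w)\pm D(w)^\dagger)v,u\rangle=\sum_iw_i(v_iu_i^\circ\pm u_iv_i^\circ).\tag{9}$$

**Lemma 2.** *Let $t=\sqrt K$. For every $w\in[-1,1]^k$,*
$$\|D(w)\|\le t,\qquad\|D(w)+D(w)^\dagger\|\le t+t^{-1},\qquad\|D(w)-D(w)^\dagger\|\le t-t^{-1}.$$

**Proof.** By convexity it suffices to consider $J=D(w)$ with $w\in\{-1,1\}^k$. Split $u=u_++u_-$ according to the signs of $w$. Then
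$$\|Ju\|^2\le(1+\rho)(\|u_+\|^2+\|u_-\|^2),\qquad \|u\|^2\ge(1-\rho)(\|u_+\|^2+\|u_-\|^2),$$
so $\|J\|\le t$. Since $J^2=I$, the positive operator $A=J^\dagger J$ has inverse $JJ^\dagger$, and its spectrum lies in $[t^{-2},t^2]$. Finally, $(J\pm J^\dagger)^\dagger(J\pm J^\dagger)=A+A^{-1}\pm2I$, which has norm at most $(t\pm t^{-1})^2$. $\square$

## 3. Main results and examples

In this section all $2^k$ models are allowed, although some may have probability zero. Section 3.1 proves the basic theorem, and Section 3.2 shows that its constants are exact under standard priors. Section 3.3 treats Condition 2.

### 3.1. The basic theorem

For diagonal $Q$, the argument of Barbieri and Berger (2004) rests on the additivity of $\|\tilde\beta_{\mathbf l}-\tilde\beta_{\mathbf a}\|^2$ over the coordinates of $\mathbf l$. Correlation destroys this additivity. However, a suitably weighted difference of two such distances still has an additive upper bound.

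**Lemma 3.** *Assume Condition 1. Fix models $\mathbf m$ and $\mathbf a$, and put $d=\tilde\beta_{\mathbf a}-\tilde\beta_{\mathbf m}$ and $c_i=\max\{d_id_i^\circ,0\}$. Then, for every $\mathbf l$,*
$$\|\tilde\beta_{\mathbf l}-\tilde\beta_{\mathbf m}\|^2-K\|\tilde\beta_{\mathbf l}-\tilde\beta_{\mathbf a}\|^2\le(1+\rho)\sum_i\epsilon_ic_i,\tag{10}$$
*where $\epsilon_i=1$ if $l_i\ne m_i$ and $\epsilon_i=-1$ if $l_i=m_i$.*

**Proof.** Put $u=\tilde\beta_{\mathbf l}-\tilde\beta_{\mathbf m}$ and $v=\tilde\beta_{\mathbf l}-\tilde\beta_{\mathbf a}$, so that $d=u-v$. Define
$$U_i=u_iu_i^\circ,\qquad V_i=v_iv_i^\circ,\qquad\Delta_i=d_id_i^\circ,\qquad B_i=v_iu_i^\circ-u_iv_i^\circ.$$
Since $v_iu_i^\circ+u_iv_i^\circ=U_i+V_i-\Delta_i$, we have
$$B_i^2=(U_i+V_i-\Delta_i)^2-4U_iV_i.\tag{11}$$
Two of $l_i,m_i,a_i$ must be equal, so by (5) one of $U_i,V_i,\Delta_i$ is zero. Using (11), we distinguish four cases.

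(a) If $m_i=a_i$, then $\Delta_i=c_i=0$ and $|B_i|=|U_i-V_i|$.

(b) If $l_i=a_i\ne m_i$, then $V_i=0$, $\epsilon_ic_i\ge\Delta_i$ and $|B_i|=|U_i-\Delta_i|$.

(c) If $l_i=m_i\ne a_i$ and $\Delta_i\ge0$, then $U_i=0$, $\epsilon_ic_i=-\Delta_i$ and $|B_i|=|\Delta_i-V_i|$.

(d) If $l_i=m_i\ne a_i$ and $\Delta_i<0$, then $U_i=c_i=0$.

The quantity $U_i-V_i-\epsilon_ic_i$ is thus at most $|B_i|$ in cases (a)–(c), and equals $-V_i$ in case (d).

Let $N$ be the diagonal matrix with ones at the coordinates of type (d) and zeros elsewhere. Let $w_i=0$ at those coordinates and $w_i=\operatorname{sign}B_i$ at the others. Put $\Omega=D(w)-D(w)^\dagger$ and $\Psi=N-N^\dagger$. Summing over $i$ and using (9) gives
$$\|u\|^2-\|v\|^2-\sum_i\epsilon_ic_i\le\langle\Omega v,u\rangle-\langle Nv,v\rangle.\tag{12}$$
Because $N^2=N$,
$$\langle Nv,v\rangle=\langle Nv,N^\dagger v\rangle=\tfrac14\|(N+N^\dagger)v\|^2-\tfrac14\|\Psi v\|^2\ge-\tfrac14\|\Psi v\|^2.\tag{13}$$
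Write $\tau=t-t^{-1}$. Both diagonal matrices $D(w)\pm N$ have entries in $[-1,1]$, so Lemma 2 gives $\|\Omega\pm\Psi\|\le\tau$. By the parallelogram law,
$$\|\Omega v\|^2+\|\Psi v\|^2\le\tau^2\|v\|^2.\tag{14}$$

Suppose that $\tau>0$. By (13), the right side of (12) is at most
$$\frac{\tau}{2t}\|u\|^2+\frac{t}{2\tau}\|\Omega v\|^2+\frac14\|\Psi v\|^2.$$
Since $1/4\le t/(2\tau)$, (14) bounds this by
$$\frac{\tau}{2t}\|u\|^2+\frac{t\tau}{2}\|v\|^2=\frac{K-1}{2K}\|u\|^2+\frac{K-1}{2}\|v\|^2.$$
The last bound also holds if $\tau=0$, for then $\Omega v=\Psi v=0$. Rearranging (12) now gives
$$\frac{K+1}{2K}\left(\|u\|^2-K\|v\|^2\right)\le\sum_i\epsilon_ic_i,$$
and $2K/(K+1)=1+\rho$. $\square$

**Theorem 1.** *Under Condition 1, for any posterior model probabilities,*
$$L(\mathbf l^*)\le K\min_{\mathbf a}L(\mathbf a)\qquad\text{and}\qquad R(\mathbf l^*)\le KW.\tag{15}$$
*In particular, (4) holds. For every $Q$ there are $\theta$ and model probabilities for which both inequalities in (15) are equalities between positive numbers.*

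**Proof.** Apply Lemma 3 with $\mathbf m=\mathbf l^*$ and average over $\mathbf l$. The $c_i$ do not depend on $\mathbf l$, and the posterior mean of $\epsilon_i$ is $-|2p_i-1|$. Hence
$$L(\mathbf l^*)-KL(\mathbf a)\le-(1+\rho)\sum_i|2p_i-1|\,c_i\le0.$$

For the second inequality, regard $\mathbf l$ as random with the posterior distribution. Put $u=\bar\beta-\tilde\beta_{\mathbf l^*}$ and $z=\bar\beta-\tilde\beta_{\mathbf l}$, so that $Ez=0$ and $E\|z\|^2=W$. Let $Z_i=z_iu_i^\circ$ if $l_i^*=0$, and $Z_i=u_iz_i^\circ$ if $l_i^*=1$. By (5), $Z_i=u_iu_i^\circ$ on the event $\{l_i=l_i^*\}$, which has probability at least $1/2$. Since $EZ_i=0$,
$$E|Z_i|\ge2\left|E[Z_i;\,l_i=l_i^*]\right|\ge|u_iu_i^\circ|.$$
On the other hand, (9) and Lemma 2 give
$$\sum_i|Z_i|\le\frac12\sum_i|z_iu_i^\circ+u_iz_i^\circ|+\frac12\sum_i|z_iu_i^\circ-u_iz_i^\circ|\le t\|u\|\|z\|.$$
Thus $\|u\|^2\le t\|u\|\sqrt W$, which is the second inequality. Lemma 1 and the identity $1+K=2/(1-\rho)$ then yield (4).

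For equality, take $\theta=\xi-\eta$ and $p_{\mathbf s}=p_{\mathbf s^c}=1/2$, so that $\mathbf l^*=\mathbf 1$. By (7), $P_{\mathbf s}\theta=(1-\rho)\xi$ and $P_{\mathbf s^c}\theta=-(1-\rho)\eta$. Their average is $(1-\rho)\theta/2$, and $\|\theta\|^2=2(1-\rho)$. Therefore
$$L(\mathbf 1)=1-\rho^2,\qquad L(\mathbf 0)=(1-\rho)^2,$$
$$R(\mathbf 1)=\tfrac12(1+\rho)^2(1-\rho),\qquad W=\tfrac12(1+\rho)(1-\rho)^2.$$
Both ratios equal $K$. $\square$

**Example 1.** For two covariates with correlation $r$, $\rho=|r|$. For $Q_{ij}=r^{|i-j|}$ with $0\le r<1$, the eigenvalues lie between $(1-r)/(1+r)$ and its reciprocal. Hence (8) gives $\rho\le2r/(1+r^2)$, whatever the number of covariates.

**Example 2.** Let $Q=I+\lambda ww'$, where $w'w=1$ and $\lambda>-1$. Up to scale, this includes equicorrelated designs. By (8), $K\le\max\{1+\lambda,(1+\lambda)^{-1}\}$. Put $\nu(\mathbf l)=\sum_{i\in\mathbf l}w_i^2$. The normal equations give
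$$P_{\mathbf l}w=\frac{1+\lambda}{1+\lambda\nu(\mathbf l)}D(\mathbf l)w,\qquad\frac{\|P_{\mathbf l}w\|^2}{\|w\|^2}=\phi(\nu(\mathbf l)),\qquad\phi(x)=\frac{(1+\lambda)x}{1+\lambda x}.\tag{16}$$
For later use, note that $\phi(x)/(1-\phi(x))=(1+\lambda)x/(1-x)$.

### 3.2. Exactness under standard priors

The equality case above uses a two-point posterior and a tie at $1/2$. The next theorem shows that neither is needed, and that including the constant $C$ does not reduce the worst case.

**Theorem 2.** *Fix any $X$ of rank $k$, any $g>0$ and a known $\sigma^2$, and let $Q=X'X/n$. Use $g$-priors within models, and let the variables enter independently with prior probabilities $p_i^0\in(0,1)$. Then*
$$\sup_{y,\,p^0}\frac{\mathcal E(\tilde\beta_{\mathbf l^*})}{\min_{\mathbf l}\mathcal E(\tilde\beta_{\mathbf l})}=\frac{1+\rho}{1-\rho},\qquad\sup_{y,\,p^0}\frac{\mathcal E(\tilde\beta_{\mathbf l^*})}{\mathcal E(\bar\beta)}=\frac2{1-\rho}.$$

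**Proof.** Theorem 1 gives the upper bounds. For the lower bounds, let $\theta_0=(\xi+\eta)/\|\xi+\eta\|$ and $f(\mathbf l)=\|P_{\mathbf l}\theta_0\|^2$. By (7), $f(\mathbf s)=f(\mathbf s^c)=(1+\rho)/2$. Take $y=\lambda X\theta_0$ with $\lambda>0$, so that $\mu=0$ and $\theta=b\lambda\theta_0$. The marginal likelihood under the $g$-prior gives
$$p_{\mathbf l}=\frac{\exp\{\Lambda f(\mathbf l)+h'\mathbf l\}}{Z(h)},\qquad\Lambda=\frac{bn\lambda^2}{2\sigma^2},\qquad h_i=\log\frac{p_i^0}{1-p_i^0}-\frac12\log(1+g),$$
where $Z(h)$ is the normalizing sum. Every $h\in\mathbb R^k$ arises from some $p^0$.

Fix $\pi\in(0,1/2)$. The function $\log Z(h)-\pi\sum_ih_i$ is at least $\sum_i(\max\{h_i,0\}-\pi h_i)$, so it has a minimizer. Choose $h$ to be that minimizer. The vanishing of the gradient says that $p_i=\pi$ for all $i$, and so $\mathbf l^*=\mathbf 0$.

Let $q$ put mass $\pi$ on each of $\mathbf s$ and $\mathbf s^c$, and the remaining mass on $\mathbf 0$. Then $p$ and $q$ have the same inclusion probabilities. With $F=\sum_{\mathbf l}p_{\mathbf l}f(\mathbf l)$, it follows that
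$$\Lambda\{F-\pi(1+\rho)\}=\sum_{\mathbf l}(p_{\mathbf l}-q_{\mathbf l})\log p_{\mathbf l}\ge\sum_{\mathbf l}p_{\mathbf l}\log p_{\mathbf l}\ge-k\log2.$$
Hence $\liminf_{\lambda\to\infty}F\ge\pi(1+\rho)$.

Since $\langle\bar\beta,\theta\rangle=F\|\theta\|^2$, we have $R(\mathbf 0)=\|\bar\beta\|^2\ge F^2\|\theta\|^2$. By (6), $W\le F(1-F)\|\theta\|^2$. Also $C\le\sigma^2(1+k/n)$, so $\delta=C/\|\theta\|^2\to0$ as $\lambda\to\infty$. By Lemma 1 and (6), the two ratios are at least
$$\frac{F+\delta}{1-F+\delta}\qquad\text{and}\qquad\frac{1}{1-F+\delta/F},$$
respectively. Let $\lambda\to\infty$ and then $\pi\uparrow1/2$. $\square$

### 3.3. Orthogonal design with correlated future covariates

Theorem 1 of Barbieri and Berger (2004) can also be extended by keeping Condition 2 and dropping only the assumption that $Q$ is diagonal. This is the situation when an orthogonal experiment is used to predict in a population with correlated covariates. The exact constant is then smaller.

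**Theorem 3.** *Under Condition 2,*
$$R(\mathbf l^*)\le K\min_{\mathbf a}R(\mathbf a)\qquad\text{and}\qquad L(\mathbf l^*)\le\frac1{1-\rho}\min_{\mathbf a}L(\mathbf a).$$
*For every $Q$, both constants are attained.*

**Proof.** The $i$th coordinate of $\bar\beta-\tilde\beta_{\mathbf a}$ is $(p_i-a_i)\theta_i$, and $|p_i-l_i^*|\le|p_i-a_i|$. Hence $\bar\beta-\tilde\beta_{\mathbf l^*}=D(w)(\bar\beta-\tilde\beta_{\mathbf a})$ for some $w\in[-1,1]^k$. Lemma 2 gives $R(\mathbf l^*)\le KR(\mathbf a)$, and averaging over $\mathbf a$ gives $R(\mathbf l^*)\le KW$. Combining these two bounds with weights $(K+1)/(2K)$ and $(K-1)/(2K)$, we obtain
$$R(\mathbf l^*)+W\le\frac{K+1}2\{R(\mathbf a)+W\}=\frac{L(\mathbf a)}{1-\rho}.$$
For equality, take $\theta=\xi+\eta$ and $p_{\mathbf s}=p_{\mathbf s^c}=1/2$. Then $\mathbf l^*=\mathbf 1$, $R(\mathbf 1)=(1+\rho)/2$ and $R(\mathbf s)=W=(1-\rho)/2$. $\square$

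## 4. Graphical model structure and common parameters

Now let $\mathcal M$ be a class of models that contains $\mathbf 1$ and is closed under unions and intersections. This covers the classes with graphical model structure in the sense of Barbieri and Berger (2004), with or without variables common to all models. The median probability model belongs to $\mathcal M$. Indeed, it is the union of the models $\bigcap_{\mathbf l\in\mathcal A}\mathbf l$ over all $\mathcal A\subset\mathcal M$ of posterior probability at least $1/2$.

Assume Condition 1 on $\mathcal M$. Let $\Gamma$ be the least constant in $[1,\infty]$ such that
$$L(\mathbf l^*)\le\Gamma\min_{\mathbf a\in\mathcal M}L(\mathbf a)$$
for all $\theta$ and all posterior probabilities on $\mathcal M$. Thus $\Gamma=1$ means that the median probability model is always optimal.

Restricting the class can make some correlations harmless. Call an invertible matrix $T$ *admissible* if $T\mathcal V_{\mathbf l}=\mathcal V_{\mathbf l}$ for all $\mathbf l\in\mathcal M$, and define
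$$\rho_+=\inf_{T\text{ admissible}}\rho(T'QT),\qquad\rho_-=\max_{\mathbf l,\mathbf m\in\mathcal M}\|P_{\mathbf l}P_{\mathbf m}-P_{\mathbf l\cap\mathbf m}\|.$$
The operator in the last norm equals $(P_{\mathbf l}-P_{\mathbf l\cap\mathbf m})(P_{\mathbf m}-P_{\mathbf l\cap\mathbf m})$. Its norm is therefore the largest partial canonical correlation between $\mathbf l\setminus\mathbf m$ and $\mathbf m\setminus\mathbf l$, given $\mathbf l\cap\mathbf m$.

**Theorem 4.** *We have*
$$\frac{1+\rho_-}{1-\rho_-}\le\Gamma\le\frac{1+\rho_+}{1-\rho_+}.\tag{17}$$
*Moreover, the following are equivalent:*

(i) *$\Gamma=1$;*

(ii) *the projections $P_{\mathbf l}$, $\mathbf l\in\mathcal M$, commute;*

(iii) *$T'QT$ is diagonal for some admissible $T$.*

**Proof.** For admissible $T$, substitute $\beta=T\gamma$. The inner product now has matrix $T'QT$, and for $\mathbf l\in\mathcal M$ the orthogonal projection onto $\mathcal V_{\mathbf l}$ is $T^{-1}P_{\mathbf l}T$. Hence Condition 1 persists on $\mathcal M$, and $L$ is unchanged there. Give the models outside $\mathcal M$ probability zero, and define their means by Condition 1 in the new coordinates. Theorem 1 then yields the upper bound.

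For the lower bound, suppose that $\rho_->0$ is attained at $\mathbf l,\mathbf m$. Choose unit vectors $\xi\in\mathcal V_{\mathbf l}$ and $\eta\in\mathcal V_{\mathbf m}$, both orthogonal to $\mathcal V_{\mathbf l\cap\mathbf m}$, with $\langle\xi,\eta\rangle=\rho_-$. As in (7), $P_{\mathbf l}\eta=\rho_-\xi$ and $P_{\mathbf m}\xi=\rho_-\eta$. Take $\theta=\xi-\eta$ and $p_{\mathbf l}=p_{\mathbf m}=1/2$. Then $\mathbf l^*=\mathbf l\cup\mathbf m$, $P_{\mathbf l^*}\theta=\theta$ and $P_{\mathbf l\cap\mathbf m}\theta=0$. The computation in Theorem 1 gives $L(\mathbf l^*)=1-\rho_-^2$ and $L(\mathbf l\cap\mathbf m)=(1-\rho_-)^2$. This proves (17).

Two orthogonal projections commute exactly when their product is the projection onto the intersection of their ranges. Thus (ii) says that $\rho_-=0$. By (17), (iii) implies (i) and (i) implies (ii).

Assume (ii). Let $\mathbf l(i)$ be the smallest model in $\mathcal M$ containing variable $i$, and number the variables so that $|\mathbf l(i)|$ is nondecreasing. Put $\mathbf c(i)=\{j<i:j\in\mathbf l(i)\}$, and define $T$ on the coordinate vectors by
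$$Te_i=e_i-P_{\mathbf c(i)}e_i.$$
Then $T$ is unit triangular. If $i\in\mathbf l\in\mathcal M$, then $Te_i\in\mathcal V_{\mathbf l(i)}\subset\mathcal V_{\mathbf l}$, so $T$ is admissible. It remains to show that $Te_i\perp Te_j$ for $j<i$.

If $j\in\mathbf l(i)$, then $\mathbf c(j)\cup\{j\}\subset\mathbf c(i)$. Thus $Te_j$ lies in $\mathcal V_{\mathbf c(i)}$, which is orthogonal to $Te_i$.

If $j\notin\mathbf l(i)$, then $\mathbf n=\mathbf l(i)\cap\mathbf l(j)$ satisfies $|\mathbf n|<|\mathbf l(j)|\le|\mathbf l(i)|$. Each $h\in\mathbf n$ has $\mathbf l(h)\subset\mathbf n$, and so $h<j$. Therefore $\mathbf n\subset\mathbf c(i)\cap\mathbf c(j)$, and both $Te_i\in\mathcal V_{\mathbf l(i)}$ and $Te_j\in\mathcal V_{\mathbf l(j)}$ are orthogonal to $\mathcal V_{\mathbf n}$. Since $\rho_-=0$, they are orthogonal to each other. $\square$

Condition (ii) is the geometric orthogonality familiar from the analysis of variance, where decompositions such as (iii) are classical [cf. Tjur (1984)]. It holds for diagonal $Q$, for nested models, and when the noncommon variables are orthogonal after adjustment for the common ones. Theorem 4 therefore contains Theorems 1 and 2 and Corollaries 3 and 4 of Barbieri and Berger (2004).

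The proof of their Theorem 3 uses the identity $P_{\mathbf l}P_{\mathbf m}=P_{\mathbf l\cap\mathbf m}$. This identity is valid in the two corollaries they draw, but not for a general design. Theorem 4 shows that it is also necessary for the median probability model to be always optimal.

**Corollary 1** (Common parameters). *Let $\mathcal M$ consist of all models containing $\mathbf c=\{1,\dots,k_1\}$, where $k_1\le k-2$. Partition $Q$ accordingly and put $S=Q_{22}-Q_{21}Q_{11}^{-1}Q_{12}$. Then $\Gamma=K(S)$.*

**Proof.** Pairs with intersection $\mathbf c$ and union $\mathbf 1$ show that $\rho_-\ge\rho(S)$. Let $T$ map $e_1,\dots,e_{k_1}$ to an orthonormal basis of $\mathcal V_{\mathbf c}$, and each other $e_i$ to $e_i-P_{\mathbf c}e_i$. Then $T$ is admissible and $T'QT=\operatorname{diag}(I,S)$, so $\rho_+\le\rho(S)$. $\square$

In particular, when every model has an intercept, $\rho$ should be computed from the centered covariates.

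The cases treated so far might suggest that the lower bound in (17) is always exact. The next example disproves this.

**Example 3** (Hierarchical interactions). Index the variables by the subsets $A$ of $\{1,\dots,m\}$, viewed as the interactions of $m$ factors. Let $\mathcal M$ consist of the families closed under taking subsets. Use the matrix of Example 2 with $\kappa=1+\lambda>1$ and $w_A^2=\pi^{|A|}(1-\pi)^{m-|A|}$, where $1/2<\pi<1$.

For $\mathbf l,\mathbf m\in\mathcal M$, write $x=\nu(\mathbf l)$, $x'=\nu(\mathbf m)$ and $x_0=\nu(\mathbf l\cap\mathbf m)$. Adjusting for $\mathbf l\cap\mathbf m$ replaces $\lambda$ by $\lambda/(1+\lambda x_0)$ on the remaining coordinates. The squared partial canonical correlation is therefore
$$\frac{\lambda(x-x_0)}{1+\lambda x}\cdot\frac{\lambda(x'-x_0)}{1+\lambda x'}.$$
The inequality of Harris (1960) states that decreasing events are nonnegatively correlated under a product measure, so $x_0\ge xx'$. Hence
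$$\rho_-\le\max_{0\le x\le1}\frac{\lambda x(1-x)}{1+\lambda x}=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}.$$
The lower bound in (17) is thus at most $\sqrt\kappa$. By (8), the upper bound is at most $\kappa$.

Now take $\theta=w$, and give probability $1/m$ to each of the models $\{A:j\notin A\}$, $j=1,\dots,m$. Each has $\nu=1-\pi$. The median probability model is $\{A:|A|\le m/2\}$, and $\nu(\mathbf l^*)\to0$ as $m\to\infty$ by the law of large numbers. By (6) and (16),
$$L(\mathbf l^*)/L(\mathbf 1)\to\kappa(1-\pi)/\pi.$$
Taking $\pi$ near $1/2$ and $m$ large makes $\Gamma$ arbitrarily close to $\kappa$.

## 5. A minimax formulation

Barbieri and Berger (2004) looked for selection rules that use only the posterior model probabilities, and observed that no such rule is always optimal. One can still ask which such rule has the best guarantee. We return to the class of all submodels and assume Condition 1.

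**Theorem 5.** *Fix $K_0\ge1$. For each $k$, let $\delta_k$ be any function that assigns a model to each vector $p$ of posterior model probabilities. Then*
$$\liminf_{k\to\infty}\ \sup\frac{L(\delta_k(p))}{\min_{\mathbf a}L(\mathbf a)}\ge K_0,$$
*where the supremum is over all $p$, $\theta$ and $Q$ with $K(Q)\le K_0$ and positive denominator. For the median probability model the supremum equals $K_0$ for every $k$.*

**Proof.** The last assertion is Theorem 1. For the first, let $p$ be uniform on the $2^k$ models and put $\mathbf a=\delta_k(p)$. There is a set $A$ of at least $k/2$ variables on which $\mathbf a$ is constant. In Example 2, take $w_i=|A|^{-1/2}$ on $A$, $w_i=0$ elsewhere, and $\theta=w$.

If $\mathbf a$ is zero on $A$, choose $1+\lambda=K_0$. Then $L(\mathbf a)=L(\mathbf 0)$, and (6) gives $L(\mathbf a)/L(\mathbf 1)=F/(1-F)$. If $\mathbf a$ is one on $A$, choose $1+\lambda=1/K_0$. Then $L(\mathbf a)=L(\mathbf 1)$, and $L(\mathbf a)/L(\mathbf 0)=(1-F)/F$. In both cases $K(Q)\le K_0$.

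As $k\to\infty$, $\nu(\mathbf l)\to1/2$ in posterior probability, so $F-\phi(1/2)\to0$ by (16). In both cases the ratio tends to $K_0$. $\square$

The highest probability model has no guarantee free of $k$, even when $\rho=0$. Take $Q=I$ and $\theta=e_1$. Give weight $2$ to the null model and weight $1$ to each model containing the first variable, and normalize. The null model is then the most probable, and $L(\mathbf 0)/L(\mathbf l^*)=2^{k-2}$.

Theorem 5 does not extend to randomized rules. A model drawn from the posterior has expected $L$ equal to $2W\le2\min_{\mathbf a}L(\mathbf a)$, which is a better guarantee than (15) when $\rho>1/3$.

## 6. Concluding comments

### 6.1. Can the ratio of $R$ be bounded?

Barbieri, Berger, George and Ročková (2021) compare models through ratios of $R$. In those terms, Theorem 1 says that
$$R(\mathbf l^*)\le K\min_{\mathbf a}R(\mathbf a)+(K-1)W.$$
Under Condition 1, and for any $\rho>0$, the term in $W$ cannot be removed, even if $K$ is replaced by a larger function of $\rho$.

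To see this, fix $0<r<1$ and let $m\ge4$ be a power of $2$. Let $H$ be the Sylvester–Hadamard matrix of order $m$. Its entries are $\pm1$, $H'H=mI$, and at least half the entries of each row equal $1$. Put
$$Q=\begin{pmatrix}I&rH/\sqrt m\\ rH'/\sqrt m&I\end{pmatrix}.$$
The eigenvalues are $1\pm r$, so (8) and the displayed split give $\rho=r$. Let $\mu=0$, and choose $\theta$ with $\theta_i^\circ=r/\sqrt m$ for $i\le m$ and $\theta_i^\circ=1$ for $i>m$. Give probability $1/m$ to each model
$$\mathbf l_j=\{m+j\}\cup\{i\le m:H_{ij}=1\},\qquad j=1,\dots,m.$$
Since $Qe_{m+j}$ agrees with $Q\theta$ on $\mathbf l_j$, we have $P_{\mathbf l_j}\theta=e_{m+j}$. Hence $R(\mathbf 0)=\|\bar\beta\|^2=1/m$. But $\mathbf l^*=\{1,\dots,m\}$ and $\|P_{\mathbf l^*}\theta\|=r$, so
$$R(\mathbf l^*)/R(\mathbf 0)\ge(r\sqrt m-1)^2\to\infty.$$
A large ratio of $R$ is thus compatible with a ratio of actual prediction losses that is close to one.

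### 6.2. When the conditions do not hold

Suppose that Condition 1 holds for the inner product of a positive definite matrix $G$ other than $Q$. Since $L$ is a sum of squared norms, comparing the two norms in Theorem 1 gives
$$L(\mathbf l^*)\le\operatorname{cond}(G^{-1}Q)\,K(G)\min_{\mathbf a}L(\mathbf a).$$
With $G=X'X$, this covers $g$-priors and arbitrary future covariates. With $G=X'X+D(v)^{-1}$, it covers independent $\mathcal N(0,\sigma^2v_i)$ priors in any design. We do not claim that this bound is exact.

Mixtures of $g$-priors are not covered, because their shrinkage factor varies with the model. Also, for a general class with graphical model structure, Theorem 4 decides when $\Gamma=1$ but otherwise only brackets its value.
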